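\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}

\title[Borel $(2n+1)$-coloring by counting modulo $2n+1$]{Borel $(2n+1)$-coloring of bounded degree function graphs by counting modulo $2n+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chen's theorem that a graph generated by $n$ bounded-to-one Borel functions has a Borel proper $(2n+1)$-coloring. A vertex that needs a new color counts how often it has been recolored while its neighbors had their present colors, and takes this number modulo $2n+1$. One linear inequality shows that every vertex settles down.
\end{abstract}

\maketitle

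\section{Introduction}

Borel functions $f_1,\dots,f_n$ from a standard Borel space $X$ to itself \textit{generate} a graph $G$ on $X$, in which two distinct points are adjacent when some $f_i$ sends one of them to the other. A coloring of $X$ is \textit{proper} if adjacent points get different colors, and $\chi_B(G)$ denotes the least number of colors in a Borel proper coloring. A function is \textit{$\le k$-to-$1$} if none of its fibers has more than $k$ points, and \textit{bounded-to-one} if this holds for some $k\in\mathbb{N}$.

Kechris, Solecki, and Todor\v{c}evi\'c~\cite{KST99} showed that $\chi_B(G)\le\min\{3^n,(k+1)n+1\}$ when the generators are $\le k$-to-$1$. If the coloring need not be Borel, the best bound in terms of $n$ is $2n+1$. This leads to the following problem.

\begin{question}[{\cite[Problem~4.9]{KST99}; \cite[Problem~5.8]{KM20}}]\label{q:main}
Does $\chi_B(G)\le 2n+1$ hold whenever $f_1,\dots,f_n$ are bounded-to-one? Does it hold whenever $\chi_B(G)$ is finite?
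\end{question}

For the second part, Palamourdas~\cite{Pal12} proved a quadratic bound and settled the case $n=2$. Meehan and Palamourdas~\cite{MP21} sharpened that bound, and Wang~\cite{Wan26} recently lowered it to $O(n^{3/2})$. Pelayo-G\'omez~\cite{PG26} obtained measurable $(2n+1)$-colorings for arbitrary Borel generators, and Bernshteyn, Hou, Shinko, and Weilacher~\cite{BHSW26} turned his proof into a short random recoloring argument. Chen then answered the first part with a deterministic version of their procedure.

\begin{theorem}[{Chen~\cite[Theorem~1.3]{Che26}}]\label{thm:main}
If $G$ is generated by $n$ Borel functions on a standard Borel space $X$, all of them $\le k$-to-$1$ for some $k\in\mathbb{N}$, then $G$ has a Borel proper $(2n+1)$-coloring.
\end{theorem}

In this note, we give a simpler proof of Theorem~\ref{thm:main}. Chen maintains weights on the edges, chooses each new color by minimizing a weighted sum over a list of admissible colors, and controls the weights with a quadratic potential. Our new color is just a counter modulo $2n+1$, so there are no weights, lists, minimization or potential. A vertex does not even try to avoid the colors of its neighbors. The two ends of an edge then obey the same estimate, and the proof comes down to $2n/(2n+1)<1$.

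The scheme of recoloring along independent sets and passing to the limit is taken from~\cite{BHSW26}, which builds on~\cite{PG26}. The idea of bounding the largest number of recolorings in terms of itself is taken from~\cite{Che26}. Replacing random choices by cyclic ones is the principle of the rotor-router model~\cite{PDDK96,HP10}; here a vertex has one rotor for each coloring of its neighbors. Chen also reports a suggestion of Shinko that a more explicit rule allows a simpler counting argument. Neither that rule nor that argument is given in~\cite{Che26}, so we cannot say how far they overlap with ours.

\section{Proof of Theorem~\ref{thm:main}}

\noindent Put $q=2n+1$ and $\Delta=(k+1)n$. The colors are the residues modulo $q$.

\noindent Write $N(x)$ for the set of all neighbors of $x$, and $N^{+}(x)$ for the set of those of the form $f_i(x)$. Thus $|N(x)|\le\Delta$ and $|N^{+}(x)|\le n$, and every edge joins some $x$ to a member of $N^{+}(x)$.

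\begin{proof}
We may assume that $X$ is a nonempty Borel subset of $\mathbb{R}$. List the open intervals with rational endpoints as $U_0,U_1,\dots$, and call $x$ \textit{active} at stage $t$ if $U_t$ contains $x$ and misses $N^{+}(x)$. Every vertex is active infinitely often, and adjacent vertices are never active together.

We define maps $c_t:X\longrightarrow\mathbb{Z}/q\mathbb{Z}$, starting from $c_0\equiv0$. The \textit{view} of $x$ at stage $t$ is the restriction of $c_t$ to $N(x)$. Say that $x$ \textit{moves} at stage $t$ if it is active and $c_t(x)=c_t(y)$ for some $y\in N^{+}(x)$. In that case set
\[
c_{t+1}(x)=\bigl|\{s<t: x\text{ moves at stage $s$, with the same view as at stage $t$}\}\bigr| \bmod q.
\]
(A move may leave the color unchanged.) If $x$ does not move, set $c_{t+1}(x)=c_t(x)$. The definition quantifies only over earlier stages and over the finite sets $N(x)$, so each $c_t$ is Borel by induction and the Lusin--Novikov theorem~\cite[Theorem~18.10]{Kec95}.

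Fix $T\in\mathbb{N}$ and consider only the stages before $T$. Let $M\le T$ be the largest number of moves made by one vertex. We bound $M$ independently of $T$.

Say that $x$ \textit{copies} a neighbor $y$ at stage $t$ if $x$ moves and $c_{t+1}(x)=c_t(y)$. If $x$ makes $r$ moves with a given view, then it receives the colors $0,1,\dots,r-1$ modulo $q$, while the color of $y$, being part of the view, is the same each time. So at most $r/q+1$ of these moves copy $y$. Summing over the at most $q^\Delta$ views, we see that for any adjacent $x$ and $y$, in either order,
\begin{equation}\label{eq:copy}
x\text{ copies }y\text{ at most }M/q+q^{\Delta}\text{ times.}
\end{equation}

Now take a vertex $x$ that moves $M$ times, and let $t<t'$ be the stages of two consecutive moves of $x$. Then $c_{t'}(x)=c_{t'}(y)$ for some $y\in N^{+}(x)$. Consider the last stage in $[t,t')$ at which $x$ or $y$ moves. Only one of them moves at that stage, and afterwards their colors agree, so it copies the other. Thus each of the $M-1$ disjoint intervals $[t,t')$ contains a stage at which $x$ copies, or is copied by, one of the at most $n$ members of $N^{+}(x)$. By~\eqref{eq:copy},
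\[
M-1\le 2n\Bigl(\frac{M}{q}+q^{\Delta}\Bigr).
\]
As $q-2n=1$, this says that $M\le q+2nq^{\Delta+1}$.

Since $T$ was arbitrary, every vertex moves finitely many times. Hence $c=\lim_t c_t$ exists and is Borel. If $c(x)=c(y)$ for some $y\in N^{+}(x)$, then $x$ would move at every sufficiently late stage at which it is active, and so infinitely often. Therefore $c$ is proper.
\end{proof}

We close with two remarks. First, the simpler rule gives a weaker bound on the number of times a vertex is recolored: ours is exponential in $\Delta$, whereas Chen's proof gives $n^4\Delta+2n+2$. Theorem~\ref{thm:main} needs only that this number be finite. Second, the counting uses the bound on the fibers only to bound the number of views uniformly in~\eqref{eq:copy}. No such bound is available for arbitrary Borel functions, so the argument does not settle the second part of Question~\ref{q:main}.

\section*{AI Disclosure}

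The proof and the text of this note were produced by an AI system.

\begin{thebibliography}{PDDK96}

\bibitem[BHSW26]{BHSW26}
A.~Bernshteyn, E.~Hou, F.~Shinko, and F.~Weilacher, \textit{Randomized Borel $(2d+1)$-coloring of digraphs}, preprint (2026), arXiv:2609.21286.

\bibitem[Che26]{Che26}
J.~Chen, \textit{Borel $(2n+1)$-coloring for bounded degree function graphs}, preprint (2026), arXiv:2611.19846.

\bibitem[HP10]{HP10}
A.~E.~Holroyd and J.~Propp, \textit{Rotor walks and Markov chains}, in: Algorithmic Probability and Combinatorics, Contemp. Math. \textbf{520}, Amer. Math. Soc., 2010, 105--126.

\bibitem[Kec95]{Kec95}
A.~S.~Kechris, \textit{Classical Descriptive Set Theory}, Graduate Texts in Mathematics \textbf{156}, Springer, 1995.

\bibitem[KM20]{KM20}
A.~S.~Kechris and A.~S.~Marks, \textit{Descriptive graph combinatorics}, preliminary version, 2020.

\bibitem[KST99]{KST99}
A.~S.~Kechris, S.~Solecki, and S.~Todor\v{c}evi\'c, \textit{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

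\bibitem[MP21]{MP21}
C.~Meehan and K.~Palamourdas, \textit{Borel chromatic numbers of graphs of commuting functions}, Fund. Math. \textbf{253} (2021), 219--237.

\bibitem[Pal12]{Pal12}
K.~Palamourdas, \textit{$1,2,3,\dots,2n+1,\infty$!}, Ph.D. thesis, University of California, Los Angeles, 2012.

\bibitem[PG26]{PG26}
J.~de~J.~Pelayo-G\'omez, \textit{The measure half of the $2n+1$ problem}, preprint (2026), arXiv:2609.19038.

\bibitem[PDDK96]{PDDK96}
V.~B.~Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy, \textit{Eulerian walkers as a model of self-organized criticality}, Phys. Rev. Lett. \textbf{77} (1996), 5079--5082.

\bibitem[Wan26]{Wan26}
R.~Wang, \textit{A subquadratic bound for Borel coloring of digraphs of bounded out-degree}, preprint (2026), arXiv:2612.06963.

\end{thebibliography}

\end{document}
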